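# A short proof of the Andres–Hartung construction of a diffusion on branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andres and Hartung constructed the additive functional that time-changes reflected Brownian motion by the derivative martingale measure of branching Brownian motion. We give a short proof of their theorem from the convergence of the derivative martingale and the continuity of Brownian local time. A counting bound on the tree leads to a single inequality, which both constructs the measure and gives uniform convergence of the functionals. The Revuz measure is computed by Fubini's theorem, and uniqueness follows from the chain rule. No potential theory, uniform integrability or tail estimate is needed.

## 1. The theorem

**The measures.** Consider a branching Brownian motion (BBM) with law $\mathbb P$, started from one particle at $0$. It branches at rate $1$, and its offspring law $(p_k)_{k\ge1}$ has mean $2$ and finite variance. Let $x_1(t),\dots,x_{n(t)}(t)$ be the positions at time $t$, and put
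$$
y_j(t)=\sqrt2\,t-x_j(t),\qquad w_j(t)=y_j(t)e^{-\sqrt2\,y_j(t)},\qquad Z_t=\sum_{j\le n(t)}w_j(t).
$$

The embedding of Bovier and Hartung [BH] gives each particle a label in $\mathbb R_+$. The first particle has label $0$. If a particle with label $g$ splits into $l$ children at time $\tau$, they receive the labels
$$
g,\quad g+e^{-\tau},\quad\dots,\quad g+(l-1)e^{-\tau}.
$$
For a particle $j$ alive at time $t\ge r$, let $\gamma_j(r)$ be the label of its ancestor at time $r$. Define
$$
M_{r,t}=\sum_{j\le n(t)}w_j(t)\,\delta_{\gamma_j(r)} .
$$
We write $\mu(f)$ for $\int f\,d\mu$.

**The functionals.** Let $W$ be a standard Brownian motion from $0$. Reflected Brownian motion $B$ is the coordinate process on $\Omega'=C([0,\infty),\mathbb R_+)$ under the law $P_x$ of $|x+W|$. It has shifts $\theta_s$, local times $L_s^a$, and the usual augmented natural filtration $(\mathcal G_s)$. Lebesgue measure $m$ on $\mathbb R_+$ is invariant. We write $P_\mu=\int P_x\,\mu(dx)$, and likewise $E_\mu$.

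A *positive continuous additive functional* (PCAF) is an adapted process $A$ with a *defining set*. This is a set that is stable under the shifts, has full measure for every $P_x$, and on which $A$ is finite, nonnegative and continuous, with $A_0=0$ and $A_{s+u}=A_s+A_u\circ\theta_s$. The *Revuz measure* $\mu$ of $A$ is given by
$$
\mu(f)=\lim_{t\downarrow0}\frac1t\,E_m\int_0^tf(B_s)\,dA_s\qquad(f\ge0\text{ Borel}).\tag{1}
$$
Two PCAFs are *equivalent* if they agree $P_x$-a.s. for every $x$.

**Theorem.** *There is a set $\Lambda\subset\Omega'$, with $P_x(\Lambda)=1$ for all $x\ge0$, such that the following holds $\mathbb P$-a.s.*

*The weak limit $M=\lim_{r\to\infty}\lim_{t\to\infty}M_{r,t}$ exists, has compact support, and has mass $Z=\lim_t Z_t$. Put*
$$
F_{r,t}(s)=\int L_s^a\,M_{r,t}(da),\qquad F(s)=\int L_s^a\,M(da).
$$

*(i) On $\Lambda$, we have $F=\lim_{r\to\infty}\lim_{t\to\infty}F_{r,t}$ in the supremum norm on $[0,S]$, for every $S>0$. The function $F$ is continuous and nondecreasing, $F(0)=0$, and $F(s)\to\infty$ as $s\to\infty$.*

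*(ii) Up to equivalence, $F$ is the unique PCAF of $B$ with Revuz measure $M$.*

Parts (i) and (ii) are the main theorem of Andres and Hartung [AH, Theorem 1.2]. Their diffusion is $B_{F^{-1}(s)}$.

**Results used.** We use the branching and strong Markov properties, the moments $\mathbb E\,n(t)=e^t$ and $\mathbb E\,n(1)^2<\infty$ [AN, Chapter III], and two classical facts. Both facts are also used in [AH].

**(A)** Almost surely, $\min_jy_j(t)\to\infty$ and $Z_t\to Z\in(0,\infty)$. This is due to Lalley and Sellke [LS]. See [YR] for general offspring laws, and [MP, §1.1] for a summary.

**(B)** Almost surely, $W$ has a jointly continuous occupation density $(b,s)\mapsto\ell_s^b$ (Trotter [T]), and $\ell_1^0>0$ (Lévy). See [RY, Chapter VI].

## 2. Previous work and what is new

The proof in [AH] takes the existence of $M$, as a vague limit, from [BH, Proposition 3.2]. It deduces pointwise convergence of $F_{r,t}$, and then uniform convergence by monotonicity. As noted there, Stone's theorem [S] can be used instead.

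For (ii), [AH] first treats the approximating functionals and then passes to the limit in expectation. This uses a uniform integrability lemma and Csáki's tail bound [C] for $\sup_aL_s^a$. Uniqueness is quoted from the general theory of the Revuz correspondence [R; CF, Theorem 4.1.1].

One can shorten that route by quoting the classical representation of one-dimensional PCAFs as mixtures of local times [IM; RY, §X.2]. This still leaves both the construction of $M$ and uniqueness to outside theorems. Later general convergence results [CHK, NTTU, N, O] also start from convergent measures or potentials, and use resistance forms or potential theory.

The proof below uses none of these results. It rests on two short arguments.

1. **A counting bound for all labels at once (Steps 1 and 2).** A label cannot grow much unless the particle's family grows too. This gives $M$ and the uniform convergence in (i) together, with an explicit error bound. It also shows that no mass escapes to infinity. Some such statement is needed for $F(s)\to\infty$, and vague convergence alone does not supply it. The closest earlier estimate, [BH, Lemma 4.1], holds in probability for extremal particles and uses path localisation and Brownian bridge estimates.

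2. **Uniqueness by the chain rule (Step 5).** The classical proof identifies the potentials of two functionals and then computes the second moment of their difference. We work under $P_m$ and replace the square by a function with bounded derivative. Then neither potentials nor second moments are needed.

I have not found these two arguments in the literature. The other ingredients are standard: the subtree decomposition in Step 2 goes back to [LS], Step 4 is the textbook calculation of [RY, §X.2], and (8) is a standard Palm identity (see [GH, F] for this viewpoint). All three are proved here.

## 3. Proof

### Step 1. The labels converge uniformly

For an integer $k\ge0$, let $N_k$ be the largest number of descendants at time $k+1$ of any one particle alive at time $k$.

Follow a line of descent during $(k,k+1]$. A split into $l$ children raises its label by at most $(l-1)e^{-k}$. The same split adds $l-1$ members to the family of its time-$k$ ancestor, and families never shrink. So the label rises by at most $e^{-k}N_k$ during $(k,k+1]$. Hence, for all $r\le r'\le t$ and $j\le n(t)$,
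$$
0\le\gamma_j(r')-\gamma_j(r)\le\varepsilon_r:=\sum_{k\ge\lfloor r\rfloor}e^{-k}N_k.\tag{2}
$$

Bounding a maximum of squares by their sum gives $\mathbb E N_k^2\le e^k\,\mathbb E\,n(1)^2$. Thus $\mathbb E[e^{-k}N_k]=O(e^{-k/2})$, which is summable. Almost surely, therefore, $\varepsilon_0<\infty$ and $\varepsilon_r\to0$. All labels lie in the compact interval $I=[0,\varepsilon_0]$.

### Step 2. The measure $M$

Fix $r$ and a particle $i$ alive at time $r$, and put $y=y_i(r)$. Its descendants satisfy $y_j(t)=y+y_j'(t-r)$, where primes refer to a fresh copy of the BBM. By (A) for this copy, their total weight is
$$
e^{-\sqrt2\,y}\sum_j(y+y'_j)e^{-\sqrt2\,y'_j}=e^{-\sqrt2\,y}\,(1+o(1))\,Z'_{t-r},
$$
and converges to a positive limit as $t\to\infty$. Almost surely this holds for all rational $r$ and all $i$. It then holds for every $r$, since there is a rational $q>r$ with no branching in $(r,q]$.

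So $M_{r,t}$ converges, on a fixed finite set of atoms, to a positive measure $M_r$ on $I$ of mass $Z$.

For $\varphi\in C(I)$, let $\operatorname{osc}(\varphi,\eta)$ be the supremum of $|\varphi(a)-\varphi(b)|$ over $a,b\in I$ with $|a-b|\le\eta$. Let $r\le r'$. For large $t$ all weights are positive by (A), so (2) gives
$$
|M_{r,t}(\varphi)-M_{r',t}(\varphi)|\le\sum_jw_j(t)\,\bigl|\varphi(\gamma_j(r))-\varphi(\gamma_j(r'))\bigr|\le Z_t\operatorname{osc}(\varphi,\varepsilon_r).
$$
Letting $t\to\infty$ shows that $M_r(\varphi)$ is Cauchy as $r\to\infty$. The limit is a positive linear functional on $C(I)$, hence a measure $M$ on $I$, of mass $Z$. Letting $r'\to\infty$ then gives
$$
|M_r(\varphi)-M(\varphi)|\le Z\operatorname{osc}(\varphi,\varepsilon_r)\qquad\text{for all }r\ge0,\ \varphi\in C(I).\tag{3}
$$
From now on, fix a realisation of the BBM for which all of this holds.

### Step 3. Proof of (i)

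Let $\Lambda$ be the set of paths that have a jointly continuous occupation density $L$, meaning
$$
\int_0^sf(B_u)\,du=\int_0^\infty f(a)L_s^a\,da\qquad(s\ge0,\ f\ge0\text{ Borel}),\tag{4}
$$
and for which $\lim_{s\to\infty}L_s^a=\infty$ for every $a\ge0$. Put $L=0$ off $\Lambda$.

For the path $|x+W|$, (B) shows that (4) holds with
$$
L_s^a=\ell_s^{\,a-x}+\ell_s^{-a-x}.\tag{5}
$$
Moreover, almost surely $\ell_s^b\uparrow\infty$ for all $b$. Indeed, by scaling and (B), for every $R>0$,
$$
\mathbf P\Bigl(\min_{|b|\le R}\ell_s^b\ge R\Bigr)=\mathbf P\Bigl(\min_{|b|\le R/\sqrt s}\ell_1^b\ge R/\sqrt s\Bigr)\longrightarrow1\qquad(s\to\infty),
$$
where $\mathbf P$ is the law of $W$. So $\Lambda$ has full measure under every initial law.

Fix a path in $\Lambda$. The function $L$ is bounded and uniformly continuous on $I\times[0,S]$. By boundedness, $F_{r,t}(s)\to F_r(s):=\int L_s^a\,M_r(da)$ uniformly on $[0,S]$ as $t\to\infty$. By (3) and uniform continuity,
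$$
\sup_{s\le S}|F_r(s)-F(s)|\le Z\,\sup_{s\le S}\operatorname{osc}(L_s^{\,\cdot},\varepsilon_r)\longrightarrow0\qquad(r\to\infty).\tag{6}
$$
In particular, $F$ is continuous. Each $L^a$ is nondecreasing and goes from $0$ to $\infty$. The same holds for $F$, by monotone convergence and $M(I)=Z>0$. This proves (i).

### Step 4. $F$ is a PCAF with Revuz measure $M$

By (4), $L_s^a$ is the right derivative in $a$ of the time spent in $[0,a]$ before $s$, so it is adapted. On $\Lambda$, the function $a\mapsto L_{s+u}^a-L_s^a$ is the continuous occupation density of the shifted path up to time $u$. Such a density is unique, and it vanishes outside the range of that piece of path. Hence on $\Lambda$ we have
$$
L_{s+u}^a=L_s^a+L_u^a\circ\theta_s,\qquad dL_s^a\text{ is carried by }\{s:B_s=a\},
$$
and $\theta_s\Lambda\subset\Lambda$. Integrating against $M$ shows that $F$ is a PCAF with defining set $\Lambda$.

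By (5) and the symmetry $W\mapsto-W$, for every $a\ge0$,
$$
E_mL_t^a=\int_0^\infty\mathbf E\bigl[\ell_t^{\,a-x}+\ell_t^{\,a+x}\bigr]\,dx=\mathbf E\int_{\mathbb R}\ell_t^b\,db=t.
$$
Fubini's theorem now gives, for every Borel $f\ge0$,
$$
E_m\int_0^tf(B_s)\,dF(s)=\int f(a)\,E_mL_t^a\;M(da)=t\,M(f).\tag{7}
$$
Thus $F$ has Revuz measure $M$.

### Step 5. Uniqueness

Let $A$ be any PCAF with Revuz measure $M$. We first show that, for every bounded $\mathcal G_\infty$-measurable $H$,
$$
E_m\int_0^\infty e^{-s}\,H\circ\theta_s\,dA_s=E_MH.\tag{8}
$$
Such an $H$ lies between two bounded Borel functions that agree $P_M$-a.e. By this and linearity, we may assume that $H$ is Borel and nonnegative.

Put $h(a)=E_aH$ and $c(t)=E_m\int_0^th(B_s)\,dA_s$. Invariance of $m$ makes $c$ additive. So $c(t)=n\,c(t/n)$ for all $n$, and (1) gives $c(t)=t\,M(h)$.

Now change variables using the stopping times $\tau_v=\inf\{s:A_s>v\}$, and apply the strong Markov property. With terms having $\tau_v=\infty$ read as zero, the left side of (8) equals
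$$
\int_0^\infty E_m\bigl[e^{-\tau_v}H\circ\theta_{\tau_v}\bigr]dv=\int_0^\infty E_m\bigl[e^{-\tau_v}h(B_{\tau_v})\bigr]dv=\int_0^\infty e^{-s}\,dc(s)=M(h).
$$
This proves (8). By Step 4, it also holds with $F$ in place of $A$.

Work on the intersection of the defining sets of $A$ and $F$, and put
$$
D=A-F,\qquad\psi(z)=\log(1+z^2),\qquad H=\int_0^\infty e^{-u}\psi'(D_u)\,du,
$$
with $H=0$ elsewhere. Since $|\psi'|\le1$, we have $|H|\le1$. The process $D$ is continuous and of locally finite variation, so the chain rule and additivity give
$$
\psi(D_t)=\int_0^t\psi'(D_t-D_s)\,dD_s=\int_0^t\psi'(D_{t-s})\circ\theta_s\,dD_s.
$$
Multiply by $e^{-t}$, integrate over $t$, and apply $E_m$. By Fubini's theorem and (8),
$$
E_m\int_0^\infty e^{-t}\psi(D_t)\,dt=E_m\int_0^\infty e^{-s}\,H\circ\theta_s\,dD_s=E_MH-E_MH=0.
$$
Fubini's theorem applies because $|\psi'|\le1$ and, by (8) for the constant $1$, $E_m\int_0^\infty e^{-s}\,d(A+F)_s=2Z<\infty$.

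Since $\psi(z)>0$ for $z\ne0$ and $D$ is continuous, $P_a(D\equiv0)=1$ for Lebesgue-almost every $a$. Finally, let $x\ge0$ be arbitrary and let $\eta>0$. Under $P_x$ the variable $B_\eta$ has a density, so
$$
P_x(D\text{ is constant on }[\eta,\infty))=E_x\bigl[P_{B_\eta}(D\equiv0)\bigr]=1.
$$
Letting $\eta\downarrow0$ gives $P_x(D\equiv0)=1$. Thus $A$ and $F$ are equivalent, which completes the proof. ∎

## 4. Remarks

**Conventions in [AH].** There $M$ is also described by $M[0,v]=\lim_rM_r[0,v]$. This is the same measure. Labels are nondecreasing along lines of descent, so this limit is an infimum of nondecreasing right-continuous functions of $v$, and is itself right-continuous. It agrees with our $M[0,v]$ at continuity points, hence everywhere.

Also, [AH, §3.1] realises $B$ as the modulus of the coordinate process on Wiener space. Our statements pull back to that space, with a PCAF *of $B$* understood, as usual, to be adapted to the augmented filtration of $B$.

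**The lattice approximation.** Proposition 4.9 of [AH] states that
$$
\widetilde F_{r,t}(s)=\sum_jw_j(t)\,L_s^{\lfloor r\gamma_j(t)\rfloor/r}
$$
converges to $F$ locally uniformly, in probability. Its proof uses Laplace functionals of the extremal process. By (2), the points $\lfloor r\gamma_j(t)\rfloor/r$ and $\gamma_j(r)$ lie in $I$ and differ by at most $\varepsilon_r+1/r$. Together with (6), this gives, $\mathbb P$-a.s. and on $\Lambda$,
$$
\limsup_{t\to\infty}\,\sup_{s\le S}|\widetilde F_{r,t}(s)-F(s)|\le2Z\sup_{s\le S}\operatorname{osc}\bigl(L_s^{\,\cdot},\varepsilon_r+1/r\bigr)\longrightarrow0\qquad(r\to\infty).
$$
So the counting bound also yields an almost sure version of that proposition.

## References

[AH] S. Andres, L. Hartung, *Diffusion processes on branching Brownian motion*, arXiv:1607.08132.

[AN] K. B. Athreya, P. E. Ney, *Branching Processes*, Springer, 1972.

[BH] A. Bovier, L. Hartung, *Extended convergence of the extremal process of branching Brownian motion*, Ann. Appl. Probab. 27 (2017); arXiv:1412.5975.

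[C] E. Csáki, *An integral test for the supremum of Wiener local time*, Probab. Theory Related Fields 83 (1989).

[CF] Z.-Q. Chen, M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton University Press, 2012.

[CHK] D. A. Croydon, B. M. Hambly, T. Kumagai, *Time-changes of stochastic processes associated with resistance forms*, Electron. J. Probab. 22 (2017); arXiv:1609.02120.

[F] P. J. Fitzsimmons, *Homogeneous random measures and a weak order for the excessive measures of a Markov process*, Trans. Amer. Math. Soc. 303 (1987), 431–478.

[GH] D. Geman, J. Horowitz, *Remarks on Palm measures*, Ann. Inst. H. Poincaré B 9 (1973), 215–232.

[IM] K. Itô, H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965.

[LS] S. P. Lalley, T. Sellke, *A conditional limit theorem for the frontier of a branching Brownian motion*, Ann. Probab. 15 (1987), 1052–1061.

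[MP] P. Maillard, M. Pain, *1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale*, Ann. Probab. 47 (2019), 2953–3002.

[N] R. Noda, *Continuity of the Revuz correspondence under the absolute continuity condition*, arXiv:2501.10994.

[NTTU] Y. Nishimori, M. Tomisaki, K. Tsuchida, T. Uemura, *On a convergence of positive continuous additive functionals in terms of their smooth measures*, arXiv:2405.03937.

[O] T. Ooi, *Homeomorphism of the Revuz correspondence for finite energy integrals*, arXiv:2502.01234.

[R] D. Revuz, *Mesures associées aux fonctionnelles additives de Markov. I*, Trans. Amer. Math. Soc. 148 (1970), 501–531.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[S] C. Stone, *Limit theorems for random walks, birth and death processes, and diffusion processes*, Illinois J. Math. 7 (1963), 638–660.

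[T] H. F. Trotter, *A property of Brownian motion paths*, Illinois J. Math. 2 (1958), 425–433.

[YR] T. Yang, Y.-X. Ren, *Limit theorem for derivative martingale at criticality w.r.t. branching Brownian motion*, Statist. Probab. Lett. 81 (2011), 195–200.
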